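\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\Re}{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Basins of one-resonant biholomorphisms]{A direct construction of basins for one-resonant biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bracci and Zaitsev on the existence
of basins of attraction for one-resonant germs of holomorphic
diffeomorphisms of $\C^n$. Each basin is the union of explicit open sets
$D_t$ which shrink to the origin, and two Taylor expansions show that the
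germ maps $D_t$ into $D_{t+1}$. Neither the Leau-Fatou theorem nor the
change of variable behind it is used. Finally, we apply the construction to
semi-attractive and multi-resonant germs.
\end{abstract}

\maketitle

\section{Introduction}

Consider a germ $F$ of holomorphic diffeomorphism of $\C^n$ with $F(0)=0$
and $dF_0={\rm diag}(\lambda_1,\ldots,\lambda_n)$. If all the eigenvalues lie
in the open unit disc, then a whole neighborhood of $0$ is attracted to $0$.
If some of them move to the unit circle, it is the nonlinear terms that
decide whether any open set is attracted.

In dimension one, with multiplier a root of unity, the answer is given by
the Leau-Fatou flower theorem (see \cite{CaGa}). In higher dimension,
attracting domains were found for semi-attractive germs by Fatou, Ueda
\cite{Ue} and Hakim \cite{H}. Bracci and Zaitsev \cite{BZ} showed that no
eigenvalue needs to be a root of unity: a single resonant monomial can
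produce the same effect.

Their setting is as follows (details are in Section~\ref{defs}). The germ
$F$ is {\sl one-resonant} with respect to $\{\lambda_1,\ldots,\lambda_m\}$ if
the resonant monomials of its $j$th component, $j\le m$, are the $z_ju^q$,
$q\ge1$, for one fixed monomial $u=z^\alpha$ in $z_1,\ldots,z_m$. Let
$a_jz_ju^k$ be the first resonant terms which actually occur. Then $k$ is the
{\sl order} of $F$, and $F$ is {\sl non-degenerate} if
$\Lambda:=\sum_{j\le m}\alpha_ja_j/\lambda_j\ne0$. It is {\sl parabolically
attracting} if moreover $|\lambda_j|=1$ and
$\Re(a_j\lambda_j^{-1}\Lambda^{-1})>0$ for all $j\le m$. The purpose of this
note is to give a simpler proof of the main result of \cite{BZ}:

\begin{theorem}[Bracci-Zaitsev]\label{main}
Assume that, with respect to $\{\lambda_1,\ldots,\lambda_m\}$, the germ $F$ is
one-resonant of order $k$, non-degenerate and parabolically attracting.
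Assume also that $|\lambda_j|<1$ for $j>m$. Then there exist $k$ pairwise
disjoint basins of attraction for $F$, each with $0$ in its boundary.
\end{theorem}

In \cite{BZ} a basin is defined by asking that $u$ lie in a small sector and
that $|z_j|<|u|^\beta$ for all $j$. The Leau-Fatou substitution $U=u^{-k}$
shows that $u$ stays in the sector and tends to $0$. Further estimates then
compare the decrease of each $|z_j|$ with that of $|u|^\beta$. Bracci, Raissy
and Zaitsev \cite{BRZ} extended this scheme to multi-resonant germs, and it
underlies the Fatou components constructed in \cite{BRS} and \cite{Re}. The
shortest version we know performs the comparison by expanding the quotients
$z_j/u^\beta$. It is used by Bracci and Rong \cite{BR} for quasi-parabolic
germs and by Morvan \cite[\S2]{Mo}, following L\'opez-Hernanz and Rosas
\cite{LR}, for germs tangent to the identity. It still needs the Leau-Fatou
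argument for the sector. When $m=n$ and a Diophantine condition holds, Chatal
and Stolovitch \cite{CS} have recently obtained, by a much longer argument,
a conjugation to a polynomial normal form over such sectors.

Our proof compares $z$ and $u$ not with each other but with the time. After
a dilation, one expects $u$ to be close to $vt^{-1/k}$ at time $t$, where
$v^k=1$. Such asymptotics are usually derived once a basin has been found
(see, {\sl e.g.}, \cite[Lemma~2.5]{BRS}). We use them to define the basin.
For a small $\gamma>0$ we put
\[
D_t=\{z:\ \|z\|<t^{-\gamma},\ |t^{1/k}z^\alpha-v|<t^{-\gamma}\}
\]
and check that $F(D_t)\subset D_{t+1}$ for large $t$. This single inclusion
gives at once the invariance of $\bigcup_tD_t$, the convergence of the orbits
and the disjointness of the $k$ basins. There is no sector, no substitution
$U=u^{-k}$ and no comparison of $|z_j|$ with $|u|^\beta$, and no result from
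dynamics is quoted.

The use of $u$, and of a normalization of high order to make the remainder
harmless, come from \cite{BZ}. As in \cite{BRZ}, the ordinary
Poincar\'e-Dulac procedure is enough, and the finer normal form of \cite{BZ}
is not needed. Propagating a bound $t^{-\gamma}$ through a recursion with
factor $1-c/t$ is a standard device in stochastic approximation, which goes
back to Chung \cite{Ch}.

The note is organized as follows. Section~\ref{defs} contains the
definitions and Section~\ref{nf} the choice of coordinates.
Theorem~\ref{main} is proved in Section~\ref{dyn}. In Section~\ref{appl},
which is not needed for the proof, we treat semi-attractive and
multi-resonant germs and compare our basins with those of \cite{BZ}.

\section{One-resonant germs}\label{defs}

We write $\N=\{0,1,\ldots\}$, $\|z\|=\max_j|z_j|$ for $z\in\C^n$, and
$|\nu|=\sum_j\nu_j$ for $\nu\in\N^n$. The standard basis vectors are
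$e_1,\ldots,e_n$, and $F^{\circ p}$ is the $p$th iterate of $F$. In all the
coordinate systems we use, $dF_0={\rm diag}(\lambda_1,\ldots,\lambda_n)$. A
monomial $z^\nu$ with $|\nu|\ge2$ is {\sl resonant in the $j$th component} if
$\lambda^\nu=\lambda_j$. The following notions are those of \cite{BZ}.

\begin{definition}\label{oneres}
Let $1\le m\le n$ and $0\ne\alpha\in\N^m\times\{0\}^{n-m}$. The germ $F$ is
{\sl one-resonant with respect to $\{\lambda_1,\ldots,\lambda_m\}$}, with
{\sl index} $\alpha$, if for each $j\le m$ the monomials resonant in the
$j$th component are exactly $z_jz^{q\alpha}$, $q=1,2,\ldots$. In particular,
$\lambda^\alpha=1$.
\end{definition}

\begin{definition}\label{attr}
Such a germ has {\sl order} $k\ge1$ if, in suitable coordinates,
\begin{equation}\label{start}
F_j(z)=\lambda_jz_j+a_jz_jz^{k\alpha}+O(\|z\|^{k|\alpha|+2}),\quad j\le m,
\end{equation}
with $(a_1,\ldots,a_m)\ne0$. It is {\sl non-degenerate} if
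$\Lambda:=\sum_{j\le m}\alpha_ja_j/\lambda_j\ne0$, and {\sl parabolically
attracting} if in addition $|\lambda_j|=1$ and
$\Re(a_j\lambda_j^{-1}\Lambda^{-1})>0$ for all $j\le m$.
\end{definition}

These notions do not depend on the coordinates in which \eqref{start} holds,
but we shall not need this fact.

\section{Normal form up to a finite order}\label{nf}

Let $F$ be as in Theorem~\ref{main} and put $b_j:=a_j/(k\lambda_j\Lambda)$ for
$j\le m$. By Definition~\ref{attr},
\begin{equation}\label{b}
\Re b_j>0,\qquad \sum_{j\le m}\alpha_jb_j=\frac1k .
\end{equation}
The next lemma is the classical Poincar\'e-Dulac reduction (see \cite{Ar}),
stopped after finitely many steps. We include the proof for completeness.

\begin{lemma}\label{PD}
For every integer $l\ge2$ there are holomorphic coordinates at $0$ in which,
with $u=z^\alpha$,
\begin{align}
F_j(z)&=\lambda_jz_j\bigl(1-b_ju^k+O(|u|^{k+1})\bigr)+O(\|z\|^l),
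   && j\le m,\label{neutral}\\
F_j(z)&=\lambda_jz_j+O(\|z\|^2), && j>m,\label{stable}\\
F(z)^\alpha&=u-\tfrac1ku^{k+1}+O(|u|^{k+2})+O(\|z\|^l).\label{u}
\end{align}
\end{lemma}

\begin{proof}
Replacing $F(z)$ by $c^{-1}F(cz)$ multiplies $\Lambda$ and all the $a_j$ by
$c^{k|\alpha|}$, and leaves the $b_j$ unchanged. So we may assume
$\Lambda=-1/k$, that is, $a_j=-\lambda_jb_j$.

If $\psi(z)=z+hz^\nu e_j$ with $|\nu|\ge2$, then
\[
\psi\circ F\circ\psi^{-1}(z)
=F(z)+h(\lambda^\nu-\lambda_j)z^\nu e_j+O(\|z\|^{|\nu|+1}).
\]
Thus a suitable $h\in\C$ removes a non-resonant monomial $z^\nu$ from $F_j$
and changes no other term of $F$ of degree at most $|\nu|$. Starting from
\eqref{start} and proceeding by increasing degree, we remove from
$F_1,\ldots,F_m$ all non-resonant monomials with $k|\alpha|+2\le|\nu|<l$. The
monomials of these degrees which are left in $F_j$ have the form $z_ju^q$
with $q>k$. This gives \eqref{neutral}. The linear part has not changed,
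which gives \eqref{stable}. Finally, raise \eqref{neutral} to the power
$\alpha_j$ and multiply over $j\le m$. Since $\lambda^\alpha=1$ and
$\sum\alpha_jb_j=1/k$, the result is \eqref{u}.
\end{proof}

\section{Dynamics of parabolically attracting germs}\label{dyn}

We use the same notion of basin as \cite{BZ}. It is clearly independent of
the coordinates.

\begin{definition}\label{basin}
A nonempty open set $B\subset\C^n$ with $0\in\overline B$, possibly
disconnected, is a {\sl basin of attraction} for $F$ if $0$ has a basis of
neighborhoods $\Omega$ such that $F(B\cap\Omega)\subset B\cap\Omega$ and
$F^{\circ p}(z)\to0$ as $p\to\infty$ for all $z\in B\cap\Omega$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\gamma$ with $0<\gamma<\min_{j\le m}\Re b_j$. By \eqref{b},
\begin{equation}\label{gamma}
\gamma<\frac1{k|\alpha|}\le\frac1k\le1 .
\end{equation}
Take the coordinates of Lemma~\ref{PD} with $l\ge3/\gamma$. For a $k$th root
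of unity $v$ and a real number $t>1$, let
\begin{equation}\label{D}
D_t(v):=\{z\in\C^n:\ \|z\|<t^{-\gamma},\ |t^{1/k}z^\alpha-v|<t^{-\gamma}\}.
\end{equation}
Given $z\in D_t(v)$, write $u=z^\alpha$, $s=t^{1/k}u$ and
$s'=(t+1)^{1/k}F(z)^\alpha$. We claim that there exists $T>1$ such that, for
all $t\ge T$ and $z\in D_t(v)$,
\begin{equation}\label{claim}
\|F(z)\|\le\Bigl(1-\frac\gamma t\Bigr)\|z\|,\qquad
|s'-v|<\Bigl(1-\frac\gamma t\Bigr)t^{-\gamma}.
\end{equation}
In proving this, $O$ and $o$ refer to $t\to\infty$ and are uniform in
$z\in D_t(v)$.

We have $u^k=s^k/t=1/t+o(1/t)$ and $\|z\|^{l-1}\le t^{\gamma-3}=o(1/t)$.
Hence \eqref{neutral} and \eqref{stable} give
\begin{align*}
|F_j(z)|&\le\Bigl(1-\frac{\Re b_j}t+o\Bigl(\frac1t\Bigr)\Bigr)\|z\|,
   && j\le m,\\
|F_j(z)|&\le\bigl(|\lambda_j|+o(1)\bigr)\|z\|, && j>m.
\end{align*}
Since $\Re b_j>\gamma$ in the first line and $|\lambda_j|<1$ in the second,
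the first inequality of \eqref{claim} holds for large $t$.

For the second, multiply \eqref{u} by
$(t+1)^{1/k}=t^{1/k}\bigl(1+\frac1{kt}+O(t^{-2})\bigr)$. Since
$u=O(t^{-1/k})$ and $t^{1/k}\|z\|^l\le t^{-2}$, we get
\begin{equation}\label{euler}
s'=s+\frac{g(s)}t+O(t^{-1-1/k}),\qquad g(s):=\frac{s-s^{k+1}}k .
\end{equation}
Now $g(v)=0$ and $g'(v)=-1$, so $g(s)=-(s-v)+O(t^{-2\gamma})$. As
$\gamma<1/k$, it follows that
\[
s'-v=\Bigl(1-\frac1t\Bigr)(s-v)+o(t^{-1-\gamma}).
\]
Therefore $|s'-v|\le\bigl(1-1/t+o(1/t)\bigr)t^{-\gamma}$. Since $\gamma<1$,
the claim is proved.

By convexity of $t\mapsto t^{-\gamma}$ we have
$(1-\gamma/t)t^{-\gamma}\le(t+1)^{-\gamma}$. So \eqref{claim} yields
\begin{equation}\label{step}
F(D_t(v))\subset D_{t+1}(v),\qquad t\ge T.
\end{equation}
Consider the $k$ open sets
\[
B_v:=\bigcup_{t\ge T}D_t(v),\qquad v^k=1 .
\]
By \eqref{step}, $F(B_v)\subset B_v$, and every $z\in B_v$ satisfies
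\begin{equation}\label{limits}
F^{\circ p}(z)\to0,\qquad p^{1/k}\bigl(F^{\circ p}(z)\bigr)^\alpha\to v
\qquad(p\to\infty).
\end{equation}
The second limit shows that the $B_v$ are pairwise disjoint. Since
$\|F(z)\|\le\|z\|$ on $B_v$, the polydiscs $\Omega=\{\|z\|<\rho\}$, $\rho>0$,
satisfy $F(B_v\cap\Omega)\subset B_v\cap\Omega$.

Finally, if $r\in\C$ and $r^{|\alpha|}=vt^{-1/k}$, then $|r|<t^{-\gamma}$ by
\eqref{gamma}, so $(r,\ldots,r)\in D_t(v)$. Letting $t\to\infty$ we see that
$0\in\overline{B_v}$. On the other hand $0\notin B_v$, because
$|v|=1>t^{-\gamma}$. Thus each $B_v$ is a basin of attraction with
$0\in\partial B_v$.
\end{proof}

\begin{remark}
As in \cite{BZ}, the map $z\mapsto z^\alpha$ sends different basins into
different petals of $u\mapsto u-u^{k+1}/k$. Indeed, for large $R$ these
petals are the $k$ components of $\{u\ne0:\Re u^{-k}>R\}$, one around each
direction $v$. On $D_t(v)$ we have $u^{-k}=t(1+o(1))$ and $u/|u|=v+o(1)$, so
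it is enough to take $T$ large.
\end{remark}

\section{Applications and complements}\label{appl}

\subsection{Semi-attractive germs}
The components of the basins, which are described in \cite{BZ} when $u$ is a
power of one variable, can be read off from \eqref{D}.

\begin{corollary}\label{comp}
In Theorem~\ref{main}, suppose that $\alpha=(q,0,\ldots,0)$. If $T$ is large,
then each $B_v$ has exactly $q$ connected components, and $F$ permutes them
cyclically.
\end{corollary}

\begin{proof}
For large $t$, the condition $|t^{1/k}z_1^q-v|<t^{-\gamma}$ implies
$|z_1|<t^{-\gamma}$, by \eqref{gamma}. So $D_t(v)$ is the product of the plane
set defined by this condition and a polydisc. It has one component for each
$\omega$ with $\omega^q=v$. This component contains $\omega t^{-1/(kq)}e_1$,
and $z_1/|z_1|=\omega+o(1)$ on it. Taking the union over $t\ge T$ with
$\omega$ fixed, we split $B_v$ into $q$ disjoint connected open sets
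$B_v^\omega$. By \eqref{neutral}, $F_1(z)=\lambda_1z_1(1+o(1))$ on $D_t(v)$,
so $F(B_v^\omega)\subset B_v^{\lambda_1\omega}$. By Definition~\ref{oneres},
$\lambda_1$ is a primitive $q$th root of unity, and the statement follows.
\end{proof}

In particular, let $\lambda_1$ be a primitive $q$th root of unity and
$|\lambda_j|<1$ for $j\ge2$. Then $F$ is one-resonant with respect to
$\{\lambda_1\}$, with index $qe_1$. If it has finite order $k$, then
$\Lambda\ne0$ and $b_1=1/(kq)>0$, so Corollary~\ref{comp} applies. For $q=1$
this is the existence of attracting domains proved by Hakim \cite{H}.

\subsection{Multi-resonant germs}
Formula \eqref{euler} is, up to a small error, a step of length $1/t$ in
Euler's method for $\dot s=g(s)$, and $v$ is a sink of this equation. The
argument does not require $s$ to be a scalar.

Let $|\lambda_j|=1$ for $j\le m$ and $|\lambda_j|<1$ for $j>m$. Let
$P^1,\ldots,P^d\in\N^m\times\{0\}^{n-m}$ be linearly independent, with
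$\lambda^{P^i}=1$, and put $u=\pi(z):=(z^{P^1},\ldots,z^{P^d})$. Suppose that
there are homogeneous polynomials $Q_1,\ldots,Q_m$ of degree $k\ge1$ on
$\C^d$ such that for every $l$, in suitable coordinates,
\begin{equation}\label{multi}
F_j(z)=\lambda_jz_j\bigl(1+Q_j(u)+O(\|u\|^{k+1})\bigr)+O(\|z\|^l),
\quad j\le m.
\end{equation}
By the Poincar\'e-Dulac reduction, this holds for the multi-resonant germs of
weighted order $k$ of \cite{BRZ}. Define $g\colon\C^d\to\C^d$ by
\[
g_i(s):=s_i\Bigl(\frac1k+\sum_{j\le m}P^i_jQ_j(s)\Bigr).
\]

\begin{proposition}\label{multiprop}
Let $v\ne0$ be a zero of $g$. Assume that all the eigenvalues of $dg_v$ and
all the numbers $Q_j(v)$ have negative real part. Then $F$ has $k$ pairwise
disjoint basins of attraction, each with $0$ in its boundary.
\end{proposition}

In the language of \cite{BRZ}, $v$ is a normalized characteristic direction
of the parabolic shadow, and the eigenvalues of $-dg_v$ are $1$ and the
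directors of $v$. So this is the existence part of
\cite[Theorem~1.1]{BRZ}, obtained here without blow-ups and without the
\'Ecalle-Hakim theory.

\begin{proof}
Put $b_j:=-Q_j(v)$. In a suitable basis $dg_v$ is triangular with small
off-diagonal entries. This gives a Hermitian norm $|\cdot|$ on $\C^d$ and
$c>0$ with $\Re\langle dg_vx,x\rangle\le-c|x|^2$ for all $x$. Hence
${\sf id}+dg_v/t$ has norm at most $1-c/t+O(t^{-2})$. Fix
$0<\gamma<\min\{c,1/k,\Re b_1,\ldots,\Re b_m\}$ and $l\ge3/\gamma$. Define
$D_t(v)$, $s$ and $s'$ as before, with $\pi$ in place of $z\mapsto z^\alpha$.
On $D_t(v)$ we have $Q_j(u)=-b_j/t+o(1/t)$, and \eqref{multi} gives
$s'=s+g(s)/t+O(t^{-1-1/k})$. Therefore
\[
s'-v=({\sf id}+dg_v/t)(s-v)+o(t^{-1-\gamma}),
\]
and \eqref{claim} and \eqref{step} follow as before.

Next we show that $D_t(v)\ne\emptyset$ for large $t$. Taking logarithms and
using the independence of the $P^i$, choose $w\in(\C^*)^n$ with $w^{P^i}=v_i$
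whenever $v_i\ne0$. Let $z_j=w_jt^{-b_j}$ for $j\le m$ and $z_j=0$ for $j>m$.
Then $\|z\|=o(t^{-\gamma})$ and
\[
s_i=w^{P^i}t^{\mu_i},\qquad \mu_i:=\frac1k-\sum_{j\le m}P^i_jb_j .
\]
If $v_i\ne0$, then $g_i(v)=0$ gives $\mu_i=0$, so $s_i=v_i$. If $v_i=0$, then
the $i$th row of $dg_v$ is $\mu_ie_i$. So $\mu_i$ is an eigenvalue of $dg_v$,
$\Re\mu_i\le-c$, and $s_i=o(t^{-\gamma})$. Hence $z\in D_t(v)$ for large $t$.
Also $0\notin D_t(v)$ for large $t$, because $v\ne0$.

If $\zeta^k=1$, then $g(\zeta s)=\zeta g(s)$ and $Q_j(\zeta s)=Q_j(s)$. Thus
all the above applies to each of the $k$ distinct points $\zeta v$. As in
Section~\ref{dyn}, the sets $\bigcup_{t\ge T}D_t(\zeta v)$, with $T$ large,
are the required basins.
\end{proof}

\subsection{Orbits captured by the basins}
We return to the notation and the coordinates of Section~\ref{dyn}. The sets
$B_v$ lie over thin horns in the $u$-plane, whereas the basins of \cite{BZ}
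lie over sectors. On the latter, $\|z\|<|u|^\beta$ with $\beta l>k+1$. The
next statement therefore shows that, when the two constructions are made in
the same coordinates, every orbit in a basin of \cite{BZ} enters one of ours.

\begin{proposition}
Let $z^{(p)}=F^{\circ p}(z)$ and $u_p=(z^{(p)})^\alpha$. Suppose that
$z^{(p)}\to0$, $u_p\ne0$ and $\|z^{(p)}\|^l=o(|u_p|^{k+1})$. Then there is a
$k$th root of unity $v$ such that $z^{(p)}\in B_v$ for all large $p$.
\end{proposition}

\begin{proof}
Let $\varepsilon_p:=|u_p|+\|z^{(p)}\|^l|u_p|^{-k-1}$, so that
$\varepsilon_p\to0$. By \eqref{u},
\begin{equation}\label{inv}
u_{p+1}^{-k}=u_p^{-k}+1+O(\varepsilon_p).
\end{equation}
Hence $u_p^k=1/p+o(1/p)$. Since $l\ge k+1$, we also have
$\|z^{(p)}\|^{l-1}=o(|u_p|^k)=o(1/p)$. Fix $\gamma'$ with
$\gamma<\gamma'<\min_j\Re b_j$, and note that $\gamma'<1/k$. The proof of the
first inequality of \eqref{claim} gives
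$\|z^{(p+1)}\|\le(1-\gamma'/p)\|z^{(p)}\|$ for large $p$, so
$\|z^{(p)}\|=O(p^{-\gamma'})$. As $\gamma'l>3$, it follows that
$\varepsilon_p=O(p^{-1/k})=O(p^{-\gamma'})$. Summing \eqref{inv} we find
$pu_p^k=1+O(p^{-\gamma'})$. Thus $p^{1/k}u_p$ is within $O(p^{-\gamma'})$ of
the set of $k$th roots of unity. Since $\gamma'>\gamma$, we have
$z^{(p)}\in D_p(v)$ for some $p\ge T$ and some $v$, and \eqref{step}
completes the proof.
\end{proof}

\end{document}
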